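\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=2.2em,itemsep=.25em,topsep=.35em,label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\F}{\mathscr F}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Perf}{\operatorname{Perf}}
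\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\odd}{\mathrm{odd}}

\title[Derived Picard groups of products of surfaces]
{The derived Picard group of Fukaya categories of products of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a product of $n$ closed oriented surfaces of genus at least
two, and let $\F_X$ be the split-closed tensor product of their
two-periodic Fukaya categories over the complex Novikov field $\La$.
We prove that
\[
 \DPic_\La(\F_X)\cong
 \Bigl(\bigl(H^1(X;\La^\times)\times
 \textstyle\bigoplus_{j\geq1}H^{2j+1}(X;\La)\bigr)\rtimes\Gamma_X\Bigr)
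 \times\Z/2\Z,
\]
where $\Gamma_X$ is generated by the mapping class groups of the factors
and the permutations of factors of equal genus. The case $n=1$ is the
theorem of Wu and Zhang. The main step extends the Auroux--Smith
geometrization theorem from spherical objects to objects with the Floer
cohomology of an $n$-torus. It follows that the abstract group determines
the number of factors and their genera.
\end{abstract}

\maketitle

\section{Introduction}

The symmetries of Fukaya categories of surfaces are by now well
understood. For surfaces with boundary, Opper \cite{OpperSurface}
computed derived Picard groups from the arc models of
\cite{HKK,LekiliPolishchuk}. For a closed surface $\Sigma$ of genus
$g\geq2$, Auroux and Smith \cite{AurouxSmith} showed that the
autoequivalence group of the split-closed Fukaya category $\F(\Sigma)$
surjects onto the mapping class group $\Gamma_g$, and they conjectured a
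description of the kernel. Wu and Zhang \cite[Theorem~1.1]{WuZhang}
proved the enhanced form of that conjecture:
\begin{equation}\label{eq:WZ}
 \DPic_\La(\F(\Sigma))\cong
 \bigl(H^1(\Sigma;\La^\times)\rtimes\Gamma_g\bigr)\times\langle\Pi\rangle,
\end{equation}
where $\Pi$ is the parity shift. We extend \eqref{eq:WZ} to products of
arbitrarily many surfaces.

Let $\Sigma_1,\ldots,\Sigma_n$ be closed connected oriented surfaces of
area one and genera $g_k\geq2$, and put
\[
 X=\Sigma_1\times\cdots\times\Sigma_n,\qquad
 \F_X=\Perf\bigl(\F(\Sigma_1)\otimes\cdots\otimes\F(\Sigma_n)\bigr).
\]
This is the usual model for the category split-generated by product
Lagrangians in $X$, compare \cite{AbouzaidSmith}, and we take it as the
definition. We study the group $G_X=\DPic_\La(\F_X)$ of invertible
perfect bimodules. As in \cite{WuZhang}, all autoequivalences are
enhanced.

Some elements of $G_X$ are visible at once. Let $\mathfrak S_X$ be the
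group of permutations of the factors which preserve the genus. Flux and
local systems, together with mapping classes and permutations, give
actions of
\[
 H_X=H^1(X;\La^\times)
 \qquad\text{and}\qquad
 \Gamma_X=(\Gamma_{g_1}\times\cdots\times\Gamma_{g_n})\rtimes\mathfrak S_X .
\]
For $n\geq2$ these and the shift do not generate $G_X$. In a two-periodic
category every odd Hochschild class is an infinitesimal symmetry, and we
integrate each class $c$ in the additive group
\[
 U_X=\bigoplus_{j\geq1}H^{2j+1}(X;\La)
\]
to an autoequivalence $U_c$. The main theorem says that nothing else
occurs.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $g_1,\ldots,g_n\geq2$. The geometric sections of the
factors determine an isomorphism
\begin{equation}\label{eq:main}
 G_X\cong\bigl((H_X\times U_X)\rtimes\Gamma_X\bigr)\times\langle\Pi\rangle,
 \qquad \langle\Pi\rangle\cong\Z/2,
\end{equation}
where $\Gamma_X$ acts through its natural action on the cohomology of $X$.
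\end{theorem}

For $n=1$ the group $U_X$ is zero and \eqref{eq:main} is \eqref{eq:WZ}.
For $n=2$ it has dimension $2g_1+2g_2$, and its elements fix every product
of rank-one branes on non-separating curves up to isomorphism. The theorem
also shows that, modulo $U_X$ and permutations, every autoequivalence of
$\F_X$ is a tensor product of autoequivalences of the factors.

The proof of \eqref{eq:WZ} rests on the theorem of \cite{AurouxSmith}
that a spherical object with non-zero Chern character is a simple closed
curve. We need a counterpart in dimension $2n$. Call $P\in\F_X$
\emph{toral} if $\End^*(P)$ is an exterior algebra on $n$ odd generators
and the evaluation $\HH^*(\F_X)\to\End^*(P)$ is surjective. A
\emph{product brane} is an object $Z_1\boxtimes\cdots\boxtimes Z_n$, where
each $Z_k$ is a rank-one brane on an oriented non-separating simple closed
curve in $\Sigma_k$.

\begin{theorem}\label{thm:toral}
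An object of $\F_X$ is toral if and only if it is isomorphic to $U_c(Z)$
for some $c\in U_X$ and some product brane $Z$. For $n\leq2$ one may take
$c=0$.
\end{theorem}

The geometricity results of \cite{AurouxSmith,HKK} and
\cite[Corollary~6.18]{PascaleffSibilla} concern a single surface. We know
of no earlier form of Theorem~\ref{thm:main} or
Theorem~\ref{thm:toral} with $n\geq2$. We also obtain the following
extension of the higher-genus case of \cite[Corollary~1.2]{WuZhang}.

\begin{corollary}\label{cor:reconstruction}
The abstract group $G_X$ determines $n$ and the unordered list
$g_1,\ldots,g_n$.
\end{corollary}

The proof has three parts. First, we extend any algebraic torus action on
a proper two-periodic category by a vector group, using twisted polynomial
de Rham complexes. Stabilizers in the extended group are algebraic, so the
Jordan decomposition separates classes of degree one from classes of
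higher odd degree. Deformations along odd classes were introduced by
Seidel \cite{SeidelFlux}, and the torus action is that of
\cite{AurouxSmith,Kartal}.

Next we treat a toral object. Following an idea of \cite{AurouxSmith}, we
lift it to cyclic covers, where it lies in a product of surfaces with
boundary. There it becomes a module over a directed algebra graded by a
product of free groups. We keep lifting for as long as possible. The
process stops, and the exterior algebra forces it to stop on a product of
annuli, where the object can be identified.

Finally, an autoequivalence sends a generating grid of product branes to
toral objects. We correct it so that it fixes the grid. After a further
correction by hyperelliptic involutions it is unipotent, and hence lies on
a one-parameter subgroup.

Section~\ref{sec:input} collects the input on surfaces and constructs the
subgroup $H_X\times U_X$. Section~\ref{sec:toral} proves
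Theorem~\ref{thm:toral}, and Section~\ref{sec:rigidity} treats
autoequivalences which fix the grid. Theorem~\ref{thm:main} and
Corollary~\ref{cor:reconstruction} are proved in Section~\ref{sec:proof}.
The appendix contains the construction of the functors $U_c$.

\section{The Fukaya category and its algebraic symmetries}\label{sec:input}

This section fixes conventions, states the results on a single surface
that we use, and studies stabilizers of objects.

\subsection{Conventions}

The Novikov field $\La=\mathbb C(\!(q^{\mathbb R})\!)$ is algebraically
closed of characteristic zero. Categories and complexes are $\Z/2$-graded
and $\La$-linear, and we pass to dg models to form tensor products. We
write $\hom$ for morphism complexes, $\Hom^*$ for their cohomology, and
$\thick(P)$ for the subcategory split-generated by $P$. The value of a
Hochschild class $\xi$ on $P$ is $\xi_P\in\End^*(P)$. A category $\C$ is
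proper if its spaces $\Hom^*$ are finite-dimensional. In that case
$\Perf(\C)$ is Krull--Schmidt.

Over a regular ring of finite Krull dimension, a two-periodic complex with
finitely generated cohomology is an iterated cone of finite projective
modules. Indeed, a map from a finite free module onto the cohomology has a
cone whose cohomology has smaller projective dimension. Over a smooth
variety, the cohomology of such a complex is locally free and commutes
with base change near any point where the fibre dimension takes its
generic value.

Let $\C_1,\ldots,\C_n$ be proper and let
$P\in\Perf(\C_1\otimes\cdots\otimes\C_n)$. A \emph{$k$-th slice} of $P$ is
a perfect $\C_k$-module obtained by evaluating $P$ on objects of the other
factors.

\begin{lemma}\label{lem:slices}
Let $\mathcal T_k\subset\Perf(\C_k)$ be thick subcategories. Then $P$ is
split-generated by external products of objects of the $\mathcal T_k$ if
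and only if, for every $k$, its $k$-th slices lie in $\mathcal T_k$.
\end{lemma}

\begin{proof}
Necessity follows from properness. Conversely, let $e_k$ be restriction of
modules to $\mathcal T_k$ followed by induction, applied in the $k$-th
variable. The counit $e_kP\to P$ is a quasi-isomorphism, because this can
be tested on slices. Hence $P\simeq e_1\cdots e_nP$ lies in the localizing
subcategory generated by the external products. Being compact, it lies in
the thick subcategory which they generate \cite{Neeman}.
\end{proof}

\subsection{The Fukaya category of a surface}

Let $\Sigma$ be closed of genus $g\geq2$. Its total area is immaterial,
since $q$ can be rescaled. We write $\F(\Sigma)$ for the split closure of
the strictly unobstructed category of \cite{AurouxSmith}, and
$T_\Sigma=H^1(\Sigma;\Gm)$. A \emph{curve brane} is a rank-one brane on an
oriented non-separating simple closed curve. Reversing its orientation is
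the shift. A \emph{chain} is a sequence of simple closed curves in which
consecutive curves meet once and all other pairs are disjoint. A chain of
length $2g$ gives a basis of $H_1(\Sigma;\Z)$.

\begin{theorem}[\cite{AurouxSmith,Kartal,WuZhang}]\label{thm:input}
The following statements hold.
\begin{enumerate}
\item $\F(\Sigma)$ is smooth and proper, and Poincar\'e duality in Floer
cohomology is induced by a trace on odd Hochschild homology. The
closed--open map is an algebra isomorphism
$H^*(\Sigma;\La)\cong\HH^*(\F(\Sigma))$. Curve branes on a chain of length
$2g$ split-generate.
\item Tensoring with the universal rank-one local system defines a perfect
family $\R$ of bimodules over $T_\Sigma$. Its fibre $R_\rho$ acts by the
flux $\operatorname{val}(\rho)$ and by the unitary part of $\rho$, and
$R_\rho R_{\rho'}\simeq R_{\rho\rho'}$. Its derivative at $1$ is the
closed--open map on $H^1(\Sigma;\La)$.
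\item Let $Z$ be a curve brane on $\gamma$. Every curve brane in the
oriented isotopy class of $\gamma$ is of the form $R_\rho Z$. If
$\rho([\gamma])=1$ then $R_\rho Z\simeq Z$, and otherwise
$\Hom^*(Z,R_\rho Z)=0$.
\item A balancing datum gives a homomorphism
$s\colon\Gamma_g\to\DPic_\La(\F(\Sigma))$, acting geometrically on branes,
with $s(f)R_\rho s(f)^{-1}=R_{f\cdot\rho}$. It sends the Dehn twist
$\tau_\gamma$ in a non-separating curve to the spherical twist $t_Z$ of a
curve brane $Z$ in the isotopy class of $\gamma$.
\item An object $Z$ with $\End^*(Z)\cong H^*(S^1;\La)$ and $\ch(Z)\neq0$
is isomorphic to a curve brane.
\end{enumerate}
\end{theorem}

For (i) see \cite[Proposition~2.15 and Corollary~2.16]{AurouxSmith};
smoothness also follows from the mirror descriptions in
\cite{SeidelGenusTwo,Efimov}. For (ii) see
\cite[Proposition~6.6]{AurouxSmith} and
\cite[Section~3 and Theorem~1.15]{Kartal}. Part (iii) is
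\cite[Section~2.3 and Lemma~3.2]{WuZhang}. For (iv) see
\cite[Sections~2.3 and 2.6]{AurouxSmith} and
\cite[Section~2.4]{WuZhang}. It is enough to identify the two twists on
curve branes, since by \eqref{eq:WZ} a derived Picard class is determined
by its action on them. Part (v) is \cite[Theorem~1.1]{AurouxSmith}.

By (i) and the K\"unneth formula, $\F_X$ is smooth and proper and
$\HH^*(\F_X)=H^*(X;\La)$. This algebra is generated by $H^1(X;\La)$. By
(iv) and permutation of tensor factors we obtain a homomorphism
$s\colon\Gamma_X\to G_X$.

On each $\Sigma_k$ fix curve branes $E_{k,1},\ldots,E_{k,2g_k}$ on a
chain, and let $a_{k,i}$ be the dual basis of $H^1(\Sigma_k;\Z)$. The
product branes
\[
 E_I=E_{1,i_1}\boxtimes\cdots\boxtimes E_{n,i_n},\qquad I=(i_1,\ldots,i_n),
\]
split-generate $\F_X$. We call them the \emph{generating grid}. Two
multi-indices $I,J$ are \emph{neighbours} if $|i_k-j_k|\leq1$ for all $k$.

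\subsection{Algebraic actions and stabilizers}

Let $\C$ be proper and split-closed, and let $\mathbf G$ be a commutative
affine algebraic group. An \emph{algebraic action} is a functor
$\R\colon\C\to\Perf(\C\otimes\cO(\mathbf G))$ whose fibre at $1$ is the
identity, and such that $\R\circ\R$ is isomorphic over
$\mathbf G\times\mathbf G$ to the pullback of $\R$ under multiplication.
No higher coherence is required. Restriction to first order at $1$ gives
the \emph{derivative} $\Lie\mathbf G\to\HH^\odd(\C)$.

The next lemma adapts arguments of \cite{SeidelFlux}. A version for tori
and Lagrangian branes is \cite[Theorem~1.7]{Kartal}.

\begin{lemma}\label{lem:stabilizer}
For every $P\in\C$, the subgroup $\mathbf G_P=\{g\mid gP\simeq P\}$ is
Zariski closed, and $\Lie\mathbf G_P=\{\xi\mid\xi_P=0\}$. The restriction
of the family $\R P$ to $\mathbf G_P$ is constant near $1$.
\end{lemma}

\begin{proof}
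For a connected closed subgroup $\mathbf H$, let $M$ be the cohomology of
the perfect complex $\hom(P,\R P|_{\mathbf H})$. Suppose that $M$ is
locally free near a point $g\in\mathbf H\cap\mathbf G_P$. An isomorphism
$P\to gP$ then extends to a morphism of families near $g$. For its cone
$C$, the perfect complex $\hom(C,C)$ has acyclic fibre at $g$, so $C$
vanishes near $g$. Thus $\mathbf G_P$ contains a non-empty open subset of
$\mathbf H$, and therefore all of $\mathbf H$. Translating by $g^{-1}$
shows that $\R P|_{\mathbf H}$ is constant near $1$.

By generic freeness, this applies to the identity component of the closure
of $\mathbf G_P$. Hence $\mathbf G_P$ is closed, the last assertion holds,
and $\xi_P=0$ for $\xi\in\Lie\mathbf G_P$.

Conversely, suppose $\xi_P=0$. Let $\mathbf H$ be the smallest closed
subgroup whose Lie algebra contains $\xi$. Over
$\La[\varepsilon]/(\varepsilon^2)$ the object $\exp(\varepsilon\xi)P$ is
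the trivial deformation of $P$. By the action property, $M[\varepsilon]$
is isomorphic to its translate by $\exp(\varepsilon\xi)$. So the Fitting
ideals of $M$ are stable under the invariant vector field $\xi$. The
translations preserving such an ideal form a closed subgroup whose Lie
algebra contains $\xi$, and this subgroup must be $\mathbf H$. Each
Fitting ideal is therefore zero or the unit ideal, and $M$ is locally
free. The first paragraph, with $g=1$, gives
$\mathbf H\subset\mathbf G_P$.
\end{proof}

Now let a torus $T$ with Lie algebra $\ft$ act algebraically on $\C$. The
derivative extends to an algebra map $\phi\colon\ext^*\ft\to\HH^*(\C)$,
whose value on $P$ we denote by $\phi_P$. Put
\[
 V=\bigoplus_{j\geq1}\ext^{2j+1}\ft,\qquad
 \cH(P,Q)=H^*\bigl(\hom(P,\R Q)\otimes_{\cO(T)}\cO_{T,1}\bigr).
\]
Thus $\cH(P,Q)$ is the germ at $1$ of the relative Floer cohomology. The
following is proved in the appendix.

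\begin{proposition}\label{prop:exp}
The action extends to an algebraic action of $T\times V$ whose derivative
is the restriction of $\phi$ to $\ft\oplus V$. The extension is compatible
with homomorphisms of tori. The functor $U_c$ attached to $c\in V$ has the
following properties.
\begin{enumerate}
\item $U_cP\in\thick(P)$ and $\cH(U_cP,Q)\cong\cH(P,Q)\cong\cH(P,U_cQ)$.
\item Suppose that the localization at $1$ of the complex $\hom(P,\R Q)$
is, up to shift, quasi-isomorphic to the local ring of a subtorus with Lie
algebra $\ft'$. Then $\Hom^*(P,U_cQ)$ is, up to shift, the cohomology of
multiplication by the image of $c$ on $\ext^*(\ft/\ft')$.
\item If $\phi_Z$ and $\phi_P$ are isomorphisms and $P\in\thick(Z)$, then
$P\simeq U_cZ[\epsilon]$ for some $c\in V$ and $\epsilon\in\Z/2$.
\end{enumerate}
\end{proposition}

By the Jordan decomposition, every closed subgroup of $T\times V$ is the
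product of a closed subgroup of $T$ and a linear subspace of $V$. This
compensates for the absence of an integer grading.

\begin{corollary}\label{cor:jordan}
Suppose that $\End^*(P)$ is an exterior algebra on $n$ odd generators and
that $\phi_P$ is surjective. Then $\dim\phi_P(\ft)=n$ and
$\End^*(P)=\ext^*\phi_P(\ft)$.
\end{corollary}

\begin{proof}
Let $\mathfrak m$ be the radical of $\End^*(P)$. Then $\phi_P(\ft)$
surjects onto $\mathfrak m/\mathfrak m^2$, and $\phi_P(V)$ is the odd part
of $\mathfrak m^2$. By Lemma~\ref{lem:stabilizer} and the Jordan
decomposition, the kernel of $\phi_P$ on $\ft\oplus V$ is the sum of its
intersections with $\ft$ and $V$. Hence
$\phi_P(\ft)\cap\mathfrak m^2=0$, and both claims follow.
\end{proof}

\subsection{The connected subgroup}

The family $\R$ of Theorem~\ref{thm:input}(ii) is an algebraic action.
Indeed, the two families over $T_\Sigma\times T_\Sigma$ which must be
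compared have isomorphic invertible fibres. The even morphisms between
them thus form an invertible module over
$\cO(T_\Sigma\times T_\Sigma)\otimes H^{\mathrm{even}}(\Sigma;\La)$. This
ring is a nilpotent thickening of a Laurent polynomial ring, so the module
is free, and a generator is the required isomorphism.

Taking external products, we obtain an algebraic action of
$T_X=H^1(X;\Gm)$ on $\F_X$. Let $\mathbf G_X=T_X\times V$ be its extension.
The derivative $\Lie\mathbf G_X\to\HH^\odd(\F_X)$ is surjective and maps
$V$ onto $U_X$. We write $F_*$ for the action of $F\in G_X$ on
$\HH^*(\F_X)$.

\begin{proposition}\label{prop:normal}
The map $(\rho,c)\mapsto R_\rho U_c$ induces an embedding of
$N_X=H_X\times U_X$ in $G_X$. For every $F\in G_X$ the following hold.
\begin{enumerate}
\item $F_*$ preserves the lattice $H^1(X;\Z)$, and hence the integer
grading. It permutes the summands $H^1(\Sigma_k;\La)$.
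\item $FR_\rho U_cF^{-1}=R_{F_*\rho}U_{F_*c}$. In particular, $N_X$ is
normal.
\item $\cH(FP,FQ)$ is the transport of $\cH(P,Q)$ along the automorphism
$F_*$ of $T_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\F_X$ is smooth and proper, its perfect bimodules form a proper
category. The group $\mathbf G_X\times\mathbf G_X$ acts on it
algebraically by $(g,h)M=hMg^{-1}$. By Lemma~\ref{lem:stabilizer} for the
diagonal bimodule, the kernel of $\mathbf G_X\to G_X$ is the product of
$\ker(V\to U_X)$ and a subgroup of $T_X$. The latter is trivial by
Theorem~\ref{thm:input}(iii), applied to the grid.

The stabilizer of $F$ has Lie algebra
$\{(\xi,\eta)\mid F_*\phi(\xi)=\phi(\eta)\}$, which surjects onto both
factors. The stabilizer is the product of a closed subgroup
$T'\subset T_X\times T_X$ and a subspace of $V\times V$. Both projections
$T'\to T_X$ are therefore surjective, and they are injective by the
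previous paragraph. So $T'$ is the graph of an automorphism of $T_X$ with
derivative $F_*$. This proves (ii) and the first assertion of (i). The
last assertion of Lemma~\ref{lem:stabilizer} identifies the families
$FR_\rho$ and $R_{F_*\rho}F$ near $\rho=1$, which gives (iii).

If $a\in H^1(X;\La)$ has non-zero components in two summands, the
K\"unneth formula shows that its annihilator in $H^1(X;\La)$ is $\La a$.
If $a$ lies in one summand, its annihilator has dimension at least three.
Thus $F_*$ preserves the union of the summands, and so permutes them.
\end{proof}

For two product branes, $\cH$ is the localized external product of the
modules $\cH$ of the factors. These are as follows.

\begin{lemma}\label{lem:curves}
Let $Z,Z'$ be curve branes on $\gamma,\gamma'\subset\Sigma$.
\begin{enumerate}
\item If the unoriented curves are not isotopic, then $\cH(Z,Z')$ is free
of rank $\dim\Hom^*(Z,Z')$. This rank is at least the geometric
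intersection number $i(\gamma,\gamma')$, and has the same parity.
\item If they are isotopic, then $\cH(Z,Z')=0$ unless $Z'\simeq Z$ up to
shift. The localization at $1$ of $\hom(Z,\R Z)$ is, up to shift,
quasi-isomorphic to the local ring of the subtorus
$\{\rho([\gamma])=1\}$.
\end{enumerate}
In particular, $\cH(Z,Z')$ is a non-zero torsion module if and only if
$Z'\simeq Z$ up to shift.
\end{lemma}

\begin{proof}
In (i), a pair of lifts of $\gamma$ and $\gamma'$ to the universal cover
has trivial stabilizer. The Floer complex is the sum, over orbits of such
pairs, of the Floer complexes of two lines. Its cohomology is therefore
independent of the local systems. Exactly $i(\gamma,\gamma')$ orbits have
linked endpoints, and these give the summands of odd dimension. Unitary
characters are Zariski dense in $T_\Sigma$, so the fibre dimension of
$\hom(Z,\R Z')$ at $1$ is the generic one.

The first claim of (ii) follows from Theorem~\ref{thm:input}(iii). A
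minimal model of $\hom(Z,\R Z)$ at $1$ has one generator in each parity.
The differential of the even generator vanishes on the subtorus. Its
derivative in the direction $a$ is $a_Z$, which is non-zero when
$a([\gamma])\neq0$. So it is a local equation of the subtorus, and the
other differential is zero.
\end{proof}

\section{Geometrization of toral objects}\label{sec:toral}

The aim of this section is Theorem~\ref{thm:toral}. We first discuss
lifting to covers, then the passage to a subsurface, and then annular
covers of that subsurface.

\subsection{Graded categories and covers}\label{sec:covers}

Let $\E$ be a proper dg category whose morphism complexes are graded by a
group $\pi$, compatibly with composition. For a subgroup $K\subset\pi$,
the \emph{cover} $\E_K$ has objects $(x,g)$ with $x\in\E$ and $g\in\pi$,
and morphisms
\[
 \E_K\bigl((x,g),(y,h)\bigr)=\bigoplus_{\kappa\in K}\E(x,y)_{h^{-1}\kappa g}.
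\]
It is graded by $K$, and $(x,g)\cong(x,\kappa g)$ for $\kappa\in K$. A
cover of $\E_K$ is equivalent to the corresponding cover of $\E$. The
forgetful functor $p\colon\E_K\to\E$ is a split inclusion of
$\E_K$-bimodules. Hence the unit $Q\to p^*p_*Q$ splits, and $p_*$ is
injective on $\Hom^*$. We call a perfect module $Q$ a \emph{lift} of
$p_*Q$. A lift of an indecomposable object is indecomposable.

Characters of $K$ act on $\E_K$ by rescaling homogeneous morphisms. For
finitely generated $K$ this is an algebraic action of the torus
$T_K=\Hom(K,\Gm)^\circ$, whose Lie algebra is $H^1(K;\La)$. We have
\begin{align}
 p_*\bigl((a|_K)_Q\bigr)&=a_{p_*Q}
   &&\text{for }a\in H^1(\pi;\La),\label{eq:push}\\
 a_Qb_Q&=0
   &&\text{for }a,b\in H^1(K;\La)\text{ with }a\cup b=0.\label{eq:cup}
\end{align}
The first identity is the equivariance of $p$. For the second, note that
the coaction $f\mapsto f\otimes\deg f$ takes values in
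$\E_K\otimes\La[K]$. It gives an exact functor from complexes of
$K$-modules to $\E_K$-modules which sends $\La$ to $Q$. Thus $\phi_Q$
factors through $\Ext^*_{\La[K]}(\La,\La)=H^*(K;\La)$.

The basic example is a cyclic cover $p\colon\Sigma'\to\Sigma$ of degree
$N$. Since polygons lift,
\begin{equation}\label{eq:cover}
 \hom(p_*Y,p_*Y')=\bigoplus_{d\in\Z/N}\hom(dY,Y').
\end{equation}
The images of branes in $\Sigma'$ split-generate $\F(\Sigma)$, and
\eqref{eq:cover} grades their full subcategory by $\Z/N$. The cover for
the trivial subgroup split-generates $\F(\Sigma')$, and a character $\chi$
of $\Z/N$ acts as $R_\chi$. This is the dictionary used in
\cite[Section~9]{SeidelGenusTwo} and \cite{AurouxSmith}. Since $p_*$ is
compatible with tensoring by local systems on $\Sigma$, we also have
$p_*((p^*a)_Y)=a_{p_*Y}$ for $a\in H^1(\Sigma;\La)$. All of this persists
after tensoring with a proper category.

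We recall a standard fact from covering theory.

\begin{lemma}\label{lem:lift}
Let $\chi$ be a character of $\pi$ of finite order $N$. An indecomposable
$P\in\Perf(\E)$ with $\chi P\simeq P$ has a lift to $\E_{\ker\chi}$.
\end{lemma}

\begin{proof}
The module $p^*P$ is perfect, and
$p_*p^*P\simeq\bigoplus_j\chi^jP\simeq P^{\oplus N}$. The algebra
$\End^0(p^*P)=\bigoplus_j\Hom^0(\chi^jP,P)$ is graded by $\Z/N$ and has an
invertible element of degree one. The spectrum of this element is stable
under multiplication by $N$-th roots of unity, so it has at least $N$
points. Hence $p^*P$ is a sum of $N$ non-zero objects. Their images under
$p_*$ are non-zero, and by Krull--Schmidt each is isomorphic to $P$.
\end{proof}

A category $A$ is \emph{directed} if it has finitely many objects,
finite-dimensional morphism spaces, zero differential and only scalar
endomorphisms, and if morphisms between distinct objects increase some
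ordering. Every perfect module over a cover $A_K$ is then represented by a
minimal twisted complex $\bigoplus_xY_x\otimes x$. Here $x$ runs over
isomorphism classes of objects, and the differential has no component from
$x$ to $x$. The graded spaces $Y_x$ are invariants of the module, and
$p_*$ preserves minimality. The \emph{support} is the full subcategory on
the finitely many $x$ with $Y_x\neq0$.

The following tower argument is in the spirit of Stallings \cite{Stallings}.

\begin{lemma}\label{lem:tower}
Let $A$ be directed and graded by $\pi$, and let $P\in\Perf(A)$ be
indecomposable. There are a finitely generated subgroup $K\subset\pi$ and
a lift $Q\in\Perf(A_K)$ of $P$ such that $H^1(K;\La)\to\End^*(Q)$ is
injective.
\end{lemma}

\begin{proof}
The number $\sum_x\dim Y_x$ is the same for all lifts of $P$ to all
covers. Choose a lift $Q$ whose support has as many objects as possible
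and, subject to this, has morphism spaces of least total dimension. The
support is connected, because $Q$ is indecomposable. Choose
representatives $(x,g)$ for its objects so that they are joined by a tree
of non-zero morphisms of degree $1\in K$. We may replace $K$ by the
subgroup generated by the degrees of all non-zero homogeneous morphisms in
the support, since this does not change the support. Now $K$ is finitely
generated.

Suppose that the map in the statement has a kernel. By
Lemma~\ref{lem:stabilizer}, the stabilizer of $Q$ in $T_K$ has positive
dimension, so it contains a character $\chi$ of order two.
Lemma~\ref{lem:lift} gives a lift $Q'$ of $Q$ to $A_{\ker\chi}$. The
functor from the support of $Q'$ to that of $Q$ is faithful and surjective
on objects. By the choice of $Q$, it is bijective on objects and on
morphisms. The choice of sheet over each object is thus a sign
$\sigma(x)$, and $\chi(\deg f)=\sigma(x)\sigma(y)$ for every non-zero
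homogeneous $f\colon x\to y$ in the support. The tree forces $\sigma$ to
be constant. Hence $\chi=1$, a contradiction.
\end{proof}

\subsection{Passing to a subsurface}

Let $\Sigma$ be closed of genus $h+1\geq2$. Let $\alpha,\beta$ be curve
branes meeting once, and let $\zeta_1,\ldots,\zeta_{2h}$ be curve branes
on a chain disjoint from both. Write $S$ for a regular neighbourhood of
the chain and $\cS\subset\F(\Sigma)$ for the subcategory split-generated
by the $\zeta_i$. Let $\mathcal B$ be a proper category with a
split-generator. For $P\in\Perf(\F(\Sigma)\otimes\mathcal B)$ and a brane
$\sigma$, let $P_\sigma\in\Perf(\mathcal B)$ be the slice at $\sigma$.

The first half of the next proof is a variant of Seidel's split-generation
argument \cite[Corollary~5.8]{SeidelBook}.

\begin{lemma}\label{lem:subsurface}
Suppose that $P$ is indecomposable, that $P_\alpha=P_\beta=0$, and that
$a_P\neq0$ for some $a\in H^1(\Sigma;\La)$. Then the slices of $P$ in
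$\F(\Sigma)$ lie in $\cS$.
\end{lemma}

\begin{proof}
For a curve brane $\sigma$ there is an exact triangle
$\sigma\boxtimes P_\sigma\to P\to t_\sigma P$. Its first map is adjoint to
the identity of $P_\sigma$, so it vanishes only when $P_\sigma=0$. The
chain relation \cite[Proposition~4.12]{FarbMargalit}, applied on both
sides of $\partial S$, gives
\[
 w:=(t_{\zeta_1}\cdots t_{\zeta_{2h}})^{4h+2}\simeq(t_\alpha t_\beta)^6 .
\]
This holds first for the branes provided by Theorem~\ref{thm:input}(iv).
The $2h+2$ curves form a basis of homology, so conjugation by a suitable
$R_\rho$ gives it for our branes.

It follows that $wP\simeq P$. The natural maps compose to an endomorphism
$\eta\colon P\to wP\simeq P$, whose cone is an iterated extension of
objects $\zeta_i\boxtimes B$. Since $P$ is indecomposable, $\eta$ is
nilpotent or invertible. If $\eta^r=0$, then $P$ is a summand of the cone
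of $\eta^r$, and the conclusion follows.

Suppose that $\eta$ is invertible. Then $P\to t_{\zeta_{2h}}P$ is split
injective, so $P_{\zeta_{2h}}=0$ and this map is an isomorphism.
Continuing along the word, we find $P_\sigma=0$ for all $2h+2$ branes
$\sigma$. By semicontinuity, $P_{R_\rho\sigma}=0$ for $\rho$ in a dense
open subset of $T_\Sigma$. For such $\rho$, the object $P$ is fixed by
\[
 t_{R_\rho\sigma}t_\sigma^{-1}
 =R_\rho t_\sigma R_\rho^{-1}t_\sigma^{-1}=R_{\rho'},
 \qquad \rho'(x)=\rho([\sigma])^{\pm[\sigma]\cdot x}.
\]
These characters generate a dense subgroup of $T_\Sigma$.
Lemma~\ref{lem:stabilizer} now gives $a_P=0$ for every $a$, contrary to
the hypothesis.
\end{proof}

Put $m=2h+1$. Let $A$ be the directed category with objects
$\Delta_1,\ldots,\Delta_m$ in which, for $i<j$, the space
$A(\Delta_i,\Delta_j)$ has an even basis $b^+_{ji},b^-_{ji}$, and
\[
 b^\pm_{lj}b^\pm_{ji}=b^\pm_{li},\qquad b^\pm_{lj}b^\mp_{ji}=0 .
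\]
Let $\pi$ be free on $w_2,\ldots,w_m$, put $w_1=1$, and grade $A$ by
$\deg b^+_{ji}=1$ and $\deg b^-_{ji}=w_jw_i^{-1}$. Define
$\partial^\pm\colon\Perf(A)\to\Perf(\La)$ by $\Delta_i\mapsto\La$,
$b^\pm_{ji}\mapsto1$ and $b^\mp_{ji}\mapsto0$. The next lemma is the
standard arc model of $S$.

\begin{lemma}\label{lem:arcs}
There are a fully faithful functor $\jmath\colon\cS\to\Perf(A)$ with
$\partial^\pm\jmath=0$ and an identification $\pi\cong\pi_1(S)$ with the
following property. For $a\in H^1(\Sigma;\La)$, the Hochschild classes of
$a$ on $\F(\Sigma)$ and of $a|_S$ on $\Perf(A)$ have the same restriction
to $\cS$.
\end{lemma}

\begin{proof}
The boundary of $S$ is essential. Lifting to the universal cover shows
that every polygon with boundary in $S$ lies in $S$. The classes
$[\zeta_i]$ form a basis of $H_1(S)$, so some Liouville primitive of the
area form makes all $\zeta_i$ exact. After rescaling generators by powers
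of $q$, their full subcategory is the one in the exact Fukaya category of
$S$ over $\La$.

Present $S$ as a double cover of a disc branched at $m$ points, with
$\zeta_i$ lying over the segment between the $i$-th and $(i+1)$-st points.
Put one stop on the boundary of the disc, and hence two on $\partial S$.
Let $\Delta_i$ lie over parallel paths from the branch points to the
boundary. These arcs cut $S$ into two discs, each containing a stop. In
the partially wrapped category, their morphisms are therefore the boundary
chords, with concatenation as the only operation
\cite[Section~3.4]{HKK}; see \cite{AurouxBordered,GPS} for the
Floer-theoretic form of this description. Each of the two boundary
intervals meets all arcs in the same order, so the resulting category is
$A$. The curve $\zeta_i$ is obtained by joining $\Delta_i$ to
$\Delta_{i+1}$ along both chords. Up to shift it is thus the cone of
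$\lambda b^+_{i+1,i}+\mu b^-_{i+1,i}$ with $\lambda\mu\neq0$. This defines
$\jmath$, and both $\partial^+$ and $\partial^-$ annihilate these cones.

Collapsing the two boundary intervals identifies $S$, up to homotopy, with
the graph $\Theta$ having two vertices $\pm$ and $m$ edges $\Delta_i$.
Then $\pi=\pi_1(\Theta)$, and the grading records the homotopy classes of
chords. Tensoring with the local system of holonomy $1+\varepsilon a$
defines one Hochschild class on the category containing both curves and
arcs. On the curves it is the class of Theorem~\ref{thm:input}(ii). On the
arcs, where the local system can be trivialized, it is the derivation
$f\mapsto a(\deg f)f$.
\end{proof}

\subsection{Annular covers}

\begin{lemma}\label{lem:annulus}
Let $K\subset\pi$ be infinite cyclic. There are pairwise orthogonal
objects $B_\lambda\in\Perf(A_K)$, indexed by $\lambda\in\La^\times$, such
that $\ext^*H^1(K;\La)\to\End^*(B_\lambda)$ is an isomorphism. Every
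$Y\in\Perf(A_K)$ with $\partial^+p_*Y=\partial^-p_*Y=0$ is an iterated
extension of shifts of these objects.
\end{lemma}

\begin{proof}
Let $\Theta_K$ be the cover of $\Theta$ with fundamental group $K$. Its
edges are the isomorphism classes of objects of $A_K$: the edge
$(\Delta_i,Kg)$ joins the vertices $(+,Kg)$ and $(-,Kgw_i)$. Two distinct
edges have one basic morphism between them for each common vertex.
Products of basic morphisms at different vertices vanish. The graph
$\Theta_K$ is bipartite and has a unique embedded cycle.

Represent $Y$ by a minimal twisted complex with spaces $Y_e$. Then
$\partial^+p_*Y\oplus\partial^-p_*Y$ is a direct sum, over the vertices
$v$, of complexes with underlying space $\bigoplus_{e\ni v}Y_e$. These are
all acyclic. So the finite subgraph formed by the edges with $Y_e\neq0$
has no vertex of valence one, and it is either empty or the cycle. At each
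vertex of the cycle, the differential is an odd isomorphism between the
two adjacent spaces. The cycle has even length, so $Y$ is determined by a
graded vector space with an even automorphism, its monodromy.

Let $B_\lambda$ be the object of rank one with monodromy $\lambda$.
Triangularizing the monodromy gives the last assertion. The complex
$\hom(B_\lambda,B_\mu)$ has one even generator for each edge of the cycle
and one odd generator for each vertex. It is the cochain complex of a
circle with holonomy $(\mu/\lambda)^{\pm1}$. Finally, $T_K\cong\Gm$
multiplies $\lambda$ by a non-trivial character. The stabilizer of
$B_\lambda$ is thus finite, and $H^1(K;\La)$ acts non-trivially by
Lemma~\ref{lem:stabilizer}.
\end{proof}

\subsection{Identification of toral objects}

\begin{proof}[Proof of Theorem~\ref{thm:toral}]
Product branes are toral, and autoequivalences preserve this property. If
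$n\leq2$, every $c\in U_X$ evaluates to zero on a product brane $Z$, so
$U_cZ\simeq Z$ by Lemma~\ref{lem:stabilizer}. It remains to identify a
given toral object $P$. Its endomorphism algebra is local, so it is
indecomposable.

\smallskip\noindent\emph{Step 1: one generator from each factor.}
By Corollary~\ref{cor:jordan}, $\End^*(P)=\ext^*W$, where $W$ is the
$n$-dimensional image of $H^1(X;\La)$. Suppose that the image of
$H^1(\Sigma_k;\La)$ had dimension at least two. Composing with a suitable
projection of $W$ to a plane gives an alternating form of rank two on
$H^1(\Sigma_k;\La)$ which factors through the cup product. This is
impossible, since the intersection form has rank $2g_k\geq4$. Hence each
of these images is a line. Choose $a_k\in H^1(\Sigma_k;\Z)$ with
$u_k=(a_k)_P\neq0$. Then $\End^*(P)=\ext^*\langle u_1,\ldots,u_n\rangle$.

For each lift of $P$ constructed below, the endomorphism algebra embeds in
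$\End^*(P)$. By \eqref{eq:push}, its analogue for surfaces, and
Lemma~\ref{lem:arcs}, the image contains every $u_k$. Thus all these lifts
have the same endomorphism algebra as $P$, generated by the pullbacks of
the $a_k$.

\smallskip\noindent\emph{Step 2: cyclic covers.}
By Step~1 and Lemma~\ref{lem:stabilizer}, the stabilizer of $P$ in
$T_{\Sigma_1}$ has positive dimension. It contains the one-parameter
subgroup of a primitive class $a\in H^1(\Sigma_1;\Z)$. This class is dual
to a non-separating curve, whose complement contains curve branes
$\alpha,\beta$ meeting once. Let $D$ be a split-generator for the
remaining factors, and choose
\[
 N>\dim\Hom^*\bigl((\alpha\oplus\beta)\boxtimes D,P\bigr).
\]
By Lemma~\ref{lem:lift}, $P$ has a lift $P'$ along the cyclic cover
$\Sigma_1'\to\Sigma_1$ defined by $a$ modulo $N$. The pair
$(\alpha,\beta)$ has $N$ lifts. By \eqref{eq:cover}, one of them, say
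$(\alpha_1,\beta_1)$, satisfies $P'_{\alpha_1}=P'_{\beta_1}=0$.

The object $P'$ is again toral, so we may repeat this in the other
factors. The vanishing already obtained persists, since pushforward is
injective on morphisms. We arrive at a lift $\widehat P$ to
$\Sigma_1'\times\cdots\times\Sigma_n'$ which satisfies the hypotheses of
Lemma~\ref{lem:subsurface} in every factor. Let $\cS_k$, $A_k$ and $\pi_k$
be the corresponding data. By Lemma~\ref{lem:slices}, $\widehat P$ lies in
$\Perf(\cS_1\otimes\cdots\otimes\cS_n)$. By Lemma~\ref{lem:arcs}, we may
regard this as a full subcategory of
$\Perf(A_1\otimes\cdots\otimes A_n)$.

\smallskip\noindent\emph{Step 3: the top of the tower.}
The category $A_1\otimes\cdots\otimes A_n$ is directed and graded by
$\pi_1\times\cdots\times\pi_n$. Let $K$ and $Q$ be given by
Lemma~\ref{lem:tower} for $\widehat P$. The map $\phi_Q$ is surjective,
and it is injective on $H^1(K;\La)$. By Corollary~\ref{cor:jordan}, it is
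an isomorphism. By \eqref{eq:cup}, any two independent classes in
$H^1(K;\La)$ have non-zero cup product.

Let $K_k$ be the image of $K$ in $\pi_k$. This group is free, so
$H^1(K_k;\La)$ is a subspace of $H^1(K;\La)$ on which the cup product
vanishes. Hence $K_k$ has rank at most one. Since $u_k\neq0$, the class
$a_k$ is non-zero on $K_k$. So $K_k$ is infinite cyclic.

\smallskip\noindent\emph{Step 4: a product of annuli.}
Let $\widetilde P$ be the pushforward of $Q$ to the cover for
$K'=K_1\times\cdots\times K_n\cong\Z^n$. This cover is
$\bigotimes_k(A_k)_{K_k}$. If $Y$ is a $k$-th slice of $\widetilde P$,
then $p_*Y$ is a summand of a $k$-th slice of $\widehat P$, because the
unit splits in the other variables. Thus $p_*Y\in\cS_k$ and
$\partial^\pm p_*Y=0$. By Lemmas~\ref{lem:annulus} and \ref{lem:slices},
$\widetilde P$ is split-generated by the pairwise orthogonal objects
$B=B_{\lambda_1}\boxtimes\cdots\boxtimes B_{\lambda_n}$. Being
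indecomposable, it lies in $\thick(B)$ for one of them. For the torus
$T_{K'}$, both $\phi_B$ and $\phi_{\widetilde P}$ are isomorphisms.
Proposition~\ref{prop:exp}(i) and (iii) give
$\thick(\widetilde P)=\thick(B)$.

\smallskip\noindent\emph{Step 5: descent.}
It follows that $p_*B\in\thick(\widehat P)$. Taking slices gives
$p_*B_{\lambda_k}\in\cS_k$. Let $Z_k$ be the pushforward of this object
from $\F(\Sigma_k')$ to $\F(\Sigma_k)$, and put
$Z=Z_1\boxtimes\cdots\boxtimes Z_n$. The composite functor
$\thick(\widetilde P)\to\F_X$ is fully faithful, because it is bijective
on $\End^*(\widetilde P)$. It sends $\widetilde P$ to $P$ and $B$ to $Z$.
Hence $P\in\thick(Z)$, and each map
$\End^*(B_{\lambda_k})\to\End^*(Z_k)$ is an isomorphism.

So $Z_k$ is spherical and $(a_k)_{Z_k}$ spans its odd endomorphisms. The
trace of this element is non-zero, and it equals the trace of
$a_k\cap\ch(Z_k)$. Therefore $\ch(Z_k)\neq0$, and $Z_k$ is a curve brane
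by Theorem~\ref{thm:input}(v). Finally, apply
Proposition~\ref{prop:exp}(iii) to the torus $\Gm^n\to T_X$ defined by
$a_1,\ldots,a_n$. It gives $P\simeq U_cZ[\epsilon]$, and the shift can be
absorbed in the orientation of $Z_1$.
\end{proof}

\section{Rigidity on the generating grid}\label{sec:rigidity}

Here we determine the autoequivalences which preserve the grid.
Theorem~\ref{thm:toral} produces a separate unipotent correction for each
object, so we begin by combining these into one.

\begin{lemma}\label{lem:gluing}
Let $F\in G_X$, and suppose that $F(E_I)\simeq U_{c_I}E_I$ with
$c_I\in U_X$ for every $I$. Then there is $c\in U_X$ such that
$F(E_I)\simeq U_cE_I$ for every $I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stabilizer}, $U_cE_I$ depends only on the value of $c$
on $E_I$. We may therefore take $c_I$ in
$\ext^*\langle a_{1,i_1},\ldots,a_{n,i_n}\rangle$.

Let $I,J$ be neighbours, and let $C=\{k\mid i_k=j_k\}$. By
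Lemma~\ref{lem:curves}, Proposition~\ref{prop:exp}(ii) applies to the pair
$E_I,E_J$, and the classes $a_{k,i_k}$ with $k\in C$ form a basis of
$\ft/\ft'$. The space
\[
 \Hom^*(E_I,U_{c_J-c_I}E_J)\cong\Hom^*(FE_I,FE_J)\cong\Hom^*(E_I,E_J)
\]
has dimension $2^{|C|}$. So the image of $c_J-c_I$ in $\ext^*(\ft/\ft')$
is zero. In other words, $c_I$ and $c_J$ have the same coefficients on the
monomials which involve only factors in $C$.

Multi-indices with some prescribed entries are connected through
neighbours with those entries. Hence the coefficient of a monomial
$\prod_{k\in B}a_{k,i_k}$ in $c_I$ depends only on that monomial. Let $c$
be the sum of all such monomials with these coefficients. Then $c$ and
$c_I$ have the same value on $E_I$.
\end{proof}

Let $\iota_k$ be the hyperelliptic involution of the chain on $\Sigma_k$.
By \cite[Lemma~3.4]{WuZhang}, there is a character $\eta_k$ such that
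$\kappa_k=R_{\eta_k}\Pi s(\iota_k)^{-1}$ fixes every $E_{k,i}$. As an
element of $G_X$, it fixes the grid, acts by $-1$ on $H^1(\Sigma_k;\La)$,
and acts trivially on the other summands.

The next proof follows the pattern of
\cite[Proposition~3.5 and Appendix~A]{WuZhang}, which uses the integration
theory of \cite{OpperIntegration}. The injectivity of evaluation used
there fails for $n\geq2$, and Lemma~\ref{lem:stabilizer} takes its place.

\begin{proposition}\label{prop:rigidity}
Let $F\in G_X$. Suppose that $F(E_I)\simeq E_I$ for all $I$ and that $F_*$
preserves each $H^1(\Sigma_k;\La)$. Then
$F\in N_X\langle\kappa_1,\ldots,\kappa_n\rangle$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be a minimal model of the full subcategory on the grid.
As in \cite[Proposition~2.5]{WuZhang}, $F$ is represented by an
$A_\infty$-automorphism of $\mathcal A$ which fixes the objects. Denote
its first Taylor coefficient by $F^1$.

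The cohomology algebra of a chain is graded by length. The units have
length zero, the morphisms between adjacent curves have length one, and
the odd endomorphisms have length two. By Poincar\'e duality it is
generated in length at most one. The same holds for the tensor product
$H^*(\mathcal A)$. Its part of length one has a basis $x_e$, indexed by
the oriented edges of the cubical grid with vertices $I$. Since $F^1$
preserves the radical, $F^1(x_e)\equiv\lambda_ex_e$ modulo terms of
greater length, with $\lambda_e\in\La^\times$.

For $a\in H^1(X;\La)$ we have $F^1(a_{E_I})=(F_*a)_{E_I}$. Hence
$F_*a_{k,i}$ vanishes on the chain curves of $\Sigma_k$ other than the
$i$-th. So $F_*a_{k,i}=d_{k,i}a_{k,i}$, and $d_{k,i}=\pm1$ by
Proposition~\ref{prop:normal}(i). Let $e$ change the $k$-th index from $i$
to $i+1$, and let $\bar e$ be the reverse edge. The two products of $x_e$
and $x_{\bar e}$ are non-zero multiples of the values of $a_{k,i}$ and
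$a_{k,i+1}$. Thus
\[
 d_{k,i}=\lambda_e\lambda_{\bar e}=d_{k,i+1}.
\]
After composing with some of the $\kappa_k$, we may assume that
$\lambda_e\lambda_{\bar e}=1$ for all $e$.

The two paths across a square of the grid give proportional non-zero
products. Hence $\lambda$ is a one-cocycle on a product of intervals, and
so a coboundary. Conjugating by scalar automorphisms of the objects, we
arrange that all $\lambda_e=1$. Now $F^1$ is unipotent, and the
automorphism $B(F)$ of the bar construction is unipotent on tensors of
bounded length. Define
\[
 B(F_t)=\sum_{r\geq0}\binom tr\bigl(B(F)-1\bigr)^r .
\]
This is polynomial in $t$ on each tensor. The functor equations and the
identity $F_tF_{t'}=F_{t+t'}$ hold for non-negative integers, and
therefore identically. We obtain an algebraic action of $\Ga$ on $\F_X$
with $F_1=F$.

Let $\Ga\times\mathbf G_X$ act on perfect bimodules by
$(t,g)M=gMF_{-t}$. Since $\Lie\mathbf G_X\to\HH^\odd(\F_X)$ is
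surjective, Lemma~\ref{lem:stabilizer} shows that the stabilizer of the
diagonal surjects onto $\Ga$. A point over $t=1$ gives $F\in N_X$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now put every autoequivalence in a normal form and show that this form
is unique.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The subgroup $N_X$ is normal and $\Pi$ is central, so
$G'=N_Xs(\Gamma_X)\langle\Pi\rangle$ is a subgroup of $G_X$. By
Theorem~\ref{thm:input}(iv) and Proposition~\ref{prop:normal}(ii),
$s(f)_*$ is the natural action of $f$ on $H^1(X;\La)$, and hence on all of
$H^*(X;\La)$. Therefore $(\nu,f,\epsilon)\mapsto\nu s(f)\Pi^\epsilon$ is a
homomorphism from the right side of \eqref{eq:main} onto $G'$.

Let $F\in G_X$. We show that $F\in G'$. By
Proposition~\ref{prop:normal}(i), after composing with a permutation we
may assume that $F_*$ preserves each factor of $T_X$. The objects $F(E_I)$
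are toral, so Theorem~\ref{thm:toral} gives product branes
$Z_I=Z_{I,1}\boxtimes\cdots\boxtimes Z_{I,n}$ with
$F(E_I)\simeq U_{c_I}Z_I$. By Propositions~\ref{prop:exp}(i) and
\ref{prop:normal}(iii),
\begin{equation}\label{eq:transport}
 \cH(Z_I,Z_J)\text{ is the transport of }\cH(E_I,E_J)\text{ along }F_*.
\end{equation}

If $I,J$ are neighbours, the support of $\cH(E_I,E_J)$ is a product of
non-empty germs, and the $k$-th germ is proper exactly when $i_k=j_k$. The
same holds for $\cH(Z_I,Z_J)$. By Lemma~\ref{lem:curves},
$Z_{I,k}\simeq Z_{J,k}$ up to shift whenever $i_k=j_k$. So, up to shift,
$Z_{I,k}$ is a curve brane $Z_{k,i_k}$ which depends only on $k$ and
$i_k$.

Fix $k$ and $i\neq j$. Choose $I,J$ with $i_k=i$, $j_k=j$ and
$|i_l-j_l|=1$ for $l\neq k$. If $|i-j|=1$, the modules in
\eqref{eq:transport} are free of rank one. Then $\cH(Z_{k,i},Z_{k,j})$ is
free of rank one, and the two curves have geometric intersection number
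one by Lemma~\ref{lem:curves}. If $|i-j|>1$, the modules in
\eqref{eq:transport} vanish, while the factors with $l\neq k$ are non-zero
by the previous case. So $\cH(Z_{k,i},Z_{k,j})=0$, and the geometric
intersection number is zero.

The curves of the $Z_{k,i}$ are thus isotopic to a chain of length $2g_k$.
By the change of coordinates principle \cite[Section~1.3]{FarbMargalit},
some $f_k\in\Gamma_{g_k}$ carries the original chain to this one, as an
ordered family of unoriented curves. Put $f=(f_1,\ldots,f_n)$. Since a
chain is a basis of homology, Theorem~\ref{thm:input}(iii) gives
$\rho\in H_X$ such that $R_\rho s(f)E_I\simeq Z_I$ up to shift for all
$I$. By Proposition~\ref{prop:normal}(ii), the element
$F_0=(R_\rho s(f))^{-1}F$ satisfies
\[
 F_0(E_I)\simeq U_{c_I'}E_I[\epsilon_I],\qquad
 c_I'\in U_X,\quad\epsilon_I\in\Z/2 .
\]
For neighbours $I,J$, the module $\cH(E_I,E_J)$ is non-zero and
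concentrated in one parity. This parity is preserved by $F_0$ and by the
functors $U_c$, so $\epsilon_I=\epsilon_J$. After composing with a power
of $\Pi$, Lemma~\ref{lem:gluing} applies. After composing with an element
of $U_X$, Proposition~\ref{prop:rigidity} applies. Each $\kappa_k$ lies in
$G'$, and we conclude that $F\in G'$.

For injectivity, suppose that $s(f)\Pi^\epsilon=U_cR_\rho$. The right side
centralizes $H_X$, so $f$ acts trivially on $H^1(X;\Z)$. In particular,
$f=(f_1,\ldots,f_n)$ involves no permutation. For every product brane $Z$
we have
\[
 \cH\bigl(R_\rho Z,s(f)Z[\epsilon]\bigr)\cong\cH(R_\rho Z,R_\rho Z).
\]
By Lemma~\ref{lem:curves}, each $f_k$ preserves the isotopy class of every
non-separating curve. It commutes with the corresponding Dehn twists,
which generate $\Gamma_{g_k}$, and so it is central. The only non-trivial
central element is the hyperelliptic involution in genus two
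\cite[Section~3.4]{FarbMargalit}, which acts by $-1$ on homology. Hence
$f=1$. The displayed module is non-zero, so $R_\rho Z\simeq Z$ by
Theorem~\ref{thm:input}(iii), and comparing parities gives $\epsilon=0$.
Finally, $\rho=1$ and $c=0$ by Proposition~\ref{prop:normal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reconstruction}]
The group $N_X$ is divisible, and $G_X/N_X\cong\Gamma_X\times\Z/2$ is
residually finite by \cite{Grossman}. So $N_X$ is the intersection of all
subgroups of finite index in $G_X$. For a prime $p$, its $p$-torsion
subgroup is $H^1(X;\mu_p)$. The conjugation action of $G_X$ on this
subgroup has image
\[
 \bigl(\operatorname{Sp}_{2g_1}(\mathbb F_p)\times\cdots\times
 \operatorname{Sp}_{2g_n}(\mathbb F_p)\bigr)\rtimes\mathfrak S_X .
\]
For all large $p$, the composition factors of order divisible by $p$ are
the $n$ simple groups $\operatorname{PSp}_{2g_k}(\mathbb F_p)$. Their
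orders determine the $g_k$.
\end{proof}

\appendix

\section{The two-periodic exponential on a torus}

This appendix proves Proposition~\ref{prop:exp}. It uses only the
definition of an algebraic action.

Let $L$ be the character lattice of $T$, so that $\cO(T)=\La[L]$. For a
two-periodic complex $M$ of $L$-modules, define the $\C$-module
\[
 M*P=M\otimes^{\mathbb L}_{\La[L]}\R P .
\]
We let $L$ act diagonally on tensor products over $\La$. The action
property gives natural isomorphisms
\begin{equation}\label{eq:convolution}
 \La*P\simeq P,\qquad (M\otimes M')*P\simeq M*(M'*P),
\end{equation}
also at the level of bimodules. The induced algebra map from
$\Ext^*_{\La[L]}(\La,\La)=\ext^*\ft$ to $\HH^*(\C)$ is $\phi$.

Let $\Omega=\operatorname{Sym}\ft\otimes\ext^*\ft$ be the algebra of
polynomial differential forms on $L\otimes\La$, on which $L$ acts by
translations. It is a resolution of $\La$. Its terms have no higher
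$L$-cohomology, since in one variable the difference operator is
surjective on polynomials. The invariant forms are the constant ones.
Multiplication by these realizes the identification of $\ext^*\ft$ with
$\Ext^*_{\La[L]}(\La,\La)$, once the direction of translation is chosen to
match signs.

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
For $c\in V$, define the two-periodic complex of $L$-modules
\[
 \Omega_c=(\Omega,\ d+c\wedge{}).
\]
Write $c=d\theta$, where $\theta$ depends linearly on $c$ and is a sum of
forms of positive even degree. Then $\theta$ is nilpotent, and
multiplication by $e^{-\theta}$ identifies $(\Omega,d)$ with $\Omega_c$ as
complexes of vector spaces. So the cohomology of $\Omega_c$ is an even
line. It is detected by the constant term, and $L$ acts trivially on it.
The wedge product
\[
 \Omega_c\otimes\Omega_{c'}\longrightarrow\Omega_{c+c'}
\]
is therefore an equivariant quasi-isomorphism. The same is true of the
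pullback of forms along a map of lattices.

These statements also hold for the universal element $c$ over $\cO(V)$.
The universal complex has cohomology $\cO(V)$, so it is perfect over the
regular ring $\cO(T\times V)$ and supported on $\{1\}\times V$. A power of
each equation of this subvariety acts by zero on it in the derived
category. It is thus a summand of its tensor product with the Koszul
complex on these powers, and so it lies in $\thick(\cO(V))$. Consequently
the objects
\[
 U_cP=\Omega_c*P
\]
form a perfect family over $V$ and lie in $\thick(P)$. By
\eqref{eq:convolution} and the wedge product, the functors $R_\rho U_c$
define an algebraic action of $T\times V$. Pullback of forms gives the
compatibility with homomorphisms of tori. The self-extension
$\Omega_{\varepsilon c}$ of $\Omega$ has class $c$, so the derivative is
as stated.

\smallskip
(i) By \eqref{eq:convolution}, $\hom(P,\R U_cQ)$ is
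$\Omega_c\otimes_\La\hom(P,\R Q)$, with $\ell\in L$ acting as
$\ell^{-1}\otimes\ell$. The K\"unneth formula gives
$\cH(P,U_cQ)\cong\cH(P,Q)$. Since $U_c$ commutes with $\R$, we also have
$\cH(U_cP,Q)\cong\cH(P,U_{-c}Q)$.

\smallskip
(ii) Let $L'\subset L$ be the annihilator of $\ft'$, and let $\bar c$ be
the image of $c$ in $\ext^*(\ft/\ft')$. As $\Omega_c$ is supported at $1$,
we have, up to shift,
\[
 \hom(P,U_cQ)\simeq\Omega_c\otimes^{\mathbb L}_{\La[L]}\La[L/L']
 \simeq\Omega_c\otimes^{\mathbb L}_{\La[L']}\La .
\]
Restriction of forms to $L'\otimes\La$ replaces $\Omega_c$ by
$\Omega_{\bar c}$. By Poincar\'e duality for $L'$, the result computes
$H^*(L';\Omega_{\bar c})$ up to shift. This is the cohomology of the
constant forms with differential $\bar c\wedge{}$.

\smallskip
(iii) Since $\phi_Z$ is an isomorphism, $M\mapsto M*Z$ is an equivalence
from $\thick(\La)$ to $\thick(Z)$. Write $P\simeq M*Z$. The category
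$\thick(\La)$ is closed under tensor products and duals over $\La$. By
\eqref{eq:convolution}, $\phi_P$ is obtained by applying $\Hom^*(\La,-)$
to the unit $\La\to M^\vee\otimes M$. Since $\phi_P$ is invertible and
$\La$ is a generator, the unit is an isomorphism. Hence $H^*(M)$ is a
line, which we may assume to be even after a shift.

Applying local cohomology at $1$, we represent $M$ by a complex of locally
unipotent $L$-modules. Evaluation of coefficients at the origin identifies
$(M\otimes\Omega)^L$ with $M\otimes\ext^*\ft$. Its differential is
$D=d_M+d_1$, where $d_1$ raises form degree by one and is given by the
logarithm of the action of $L$. We construct an even element
$m=m_0+m_1+\cdots$ and an odd constant form $c=c_1+c_3+\cdots$, indexed by
form degree, such that
\[
 (D-c)m=0
\]
and $m_0$ generates $H^*(M)$. Suppose that the equation holds in form
degrees less than $j$. Since $(D-c)^2=0$, the error in form degree $j$ is
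an odd $d_M$-cocycle, with a class in $H^*(M)\otimes\ext^j\ft$. For even
$j$ this class vanishes by parity. For odd $j$ it is cancelled by a unique
choice of $c_j$. In both cases we can then solve for $m_j$. Moreover
$c_1=0$, because $L$ acts trivially on the line $H^*(M)$.

Thus $c\in V$, and $m$ is an equivariant chain map
$\La\to M\otimes\Omega_{-c}$. Restriction to the origin sends it to $m_0$,
so it is a quasi-isomorphism. Tensoring with $\Omega_c$ gives
$M\simeq\Omega_c$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbouzaidSmith}
M.~Abouzaid and I.~Smith,
\emph{Homological mirror symmetry for the $4$-torus},
Duke Math. J. \textbf{152} (2010), 373--440.

\bibitem{AurouxBordered}
D.~Auroux,
\emph{Fukaya categories of symmetric products and bordered Heegaard--Floer
homology}, J. G\"okova Geom. Topol. \textbf{4} (2010), 1--54.

\bibitem{AurouxSmith}
D.~Auroux and I.~Smith,
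\emph{Fukaya categories of surfaces, spherical objects, and mapping class
groups}, Forum Math. Sigma \textbf{9} (2021), Paper No.~e26.

\bibitem{Efimov}
A.~Efimov,
\emph{Homological mirror symmetry for curves of higher genus},
Adv. Math. \textbf{230} (2012), 493--530.

\bibitem{FarbMargalit}
B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{GPS}
S.~Ganatra, J.~Pardon, and V.~Shende,
\emph{Sectorial descent for wrapped Fukaya categories},
J. Amer. Math. Soc. \textbf{37} (2024), 499--635.

\bibitem{Grossman}
E.~Grossman,
\emph{On the residual finiteness of certain mapping class groups},
J. London Math. Soc. (2) \textbf{9} (1974), 160--164.

\bibitem{HKK}
F.~Haiden, L.~Katzarkov, and M.~Kontsevich,
\emph{Flat surfaces and stability structures},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 247--318.

\bibitem{Kartal}
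Y.~B.~Kartal,
\emph{Algebraic sheaves of Floer homology groups via algebraic torus
actions on the Fukaya category}, arXiv:2109.12256.

\bibitem{LekiliPolishchuk}
Y.~Lekili and A.~Polishchuk,
\emph{Derived equivalences of gentle algebras via Fukaya categories},
Math. Ann. \textbf{376} (2020), 187--225.

\bibitem{Neeman}
A.~Neeman,
\emph{The connection between the $K$-theory localization theorem of
Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and
Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem{OpperIntegration}
S.~Opper,
\emph{Integration of Hochschild cohomology, derived Picard groups and
uniqueness of lifts}, arXiv:2405.14448.

\bibitem{OpperSurface}
S.~Opper,
\emph{Autoequivalences of Fukaya categories of surfaces and graded gentle
algebras}, arXiv:2510.11543.

\bibitem{PascaleffSibilla}
J.~Pascaleff and N.~Sibilla,
\emph{Fukaya categories of higher-genus surfaces and pants
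decompositions}, arXiv:2103.03366.

\bibitem{SeidelBook}
P.~Seidel,
\emph{Fukaya categories and Picard--Lefschetz theory},
European Mathematical Society, Z\"urich, 2008.

\bibitem{SeidelGenusTwo}
P.~Seidel,
\emph{Homological mirror symmetry for the genus two curve},
J. Algebraic Geom. \textbf{20} (2011), 727--769.

\bibitem{SeidelFlux}
P.~Seidel,
\emph{Abstract analogues of flux as symplectic invariants},
M\'em. Soc. Math. Fr. (N.S.) \textbf{137} (2014).

\bibitem{Stallings}
J.~Stallings,
\emph{Topology of finite graphs},
Invent. Math. \textbf{71} (1983), 551--565.

\bibitem{WuZhang}
D.~Wu and N.~Zhang,
\emph{The derived Picard group of Fukaya categories of closed surfaces},
arXiv:2609.37403.

\end{thebibliography}
\end{document}
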